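\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coloc}{coloc}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\arr}{\longrightarrow}

\title{\sc An axiomatic construction of reflections onto colocalizing
subcategories without the weak Vop\v{e}nka principle}
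\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every colocalizing subcategory of the homotopy category of
spectra is reflective and is generated by one object. The proof uses two
large cardinal axioms which are consistent relative to a single cardinal
$\theta$ that is $(\theta+\omega+1)$-strong. Hence the reflectivity of all
colocalizing subcategories of spectra does not imply the weak Vop\v{e}nka
principle, which answers a question of Casacuberta and Guti\'errez. The same
holds for derived categories of countable rings. We also show that the
localization of spectra at a cohomology theory $E^*$ exists as soon as there
is one measurable cardinal above $|\pi_*E|$.
\end{abstract}

\section{Introduction}\label{sec-intro}

For every colocalizing subcategory $\LL$ of the homotopy category of spectra
and every spectrum $S$ we construct an exact triangle
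\begin{equation}\label{eq-triangle}
  K\arr S\arr Y\arr\Sigma K,\qquad K\in{}^\perp\LL,\quad Y\in\LL .
\end{equation}
Thus $\LL$ is reflective. Here \emph{colocalizing} means full, triangulated
and closed under products, and \emph{localizing} is the dual notion. The class
${}^\perp\LL$ consists of the objects with no nonzero map, of any degree, to
an object of $\LL$; right orthogonals are defined in the same way. We also
find a spectrum $N$ such that $\LL$ is the smallest colocalizing subcategory
$\coloc(N)$ containing $N$. The construction uses large cardinals, but they
are weaker in consistency strength than one strong cardinal. In particular it
can be carried out in a universe where the weak Vop\v{e}nka principle fails,
see Corollary~\ref{cor-answer}.

One lemma comes from the almost full embeddings of graphs into modules, due
to Prze\'zdziecki \cite{P} and to G\"obel and Prze\'zdziecki \cite{GP}. They
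form a ring $A$ out of the morphisms between small objects, work with
$A$-modules, and reach large objects as directed unions of small ones. The
last step succeeds because supports cannot keep growing along a countably
codirected system, so that $R[\lim S_i]\cong\lim R[S_i]$. We use the ring of
morphisms between finite spectra, and a version of that isomorphism for
supports of size less than $\delta$ (Lemma~\ref{lem-support}). It shows that a
spectrum which is acyclic for one product with restricted supports is acyclic
for all of them. This lets us cut acyclic spectra into pieces of bounded size,
and the pieces can then be compared with each other by rather weak axioms.

The axioms are listed in Section~\ref{sec-axioms}, and
Section~\ref{sec-proof} deduces the triangles (\ref{eq-triangle}) from them
(Main Theorem~\ref{main}). Nothing in these two sections is special to spectra
or to a particular model of set theory. In Section~\ref{sec-appl} we give a
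model of the axioms and record what the proof yields from less.

Whether every localizing subcategory comes from a localization was asked by
Hovey, Palmieri and Strickland \cite{HPS}, and Neeman \cite{N3} asked how
localizing and colocalizing subcategories correspond. Casacuberta, Guti\'errez
and Rosick\'y \cite{CGR} obtained the triangles (\ref{eq-triangle}) from
Vop\v{e}nka's principle. They left open whether colocalizing subcategories
are singly generated, even under large cardinal assumptions. Casacuberta and
Guti\'errez \cite{CG} reduced the hypothesis for (\ref{eq-triangle}) to the
weak Vop\v{e}nka principle (WVP). Building on Prze\'zdziecki's work, they also
showed that WVP is equivalent to the reflectivity of all subcategories closed
under products and fibres. In \cite[Section 3.1]{CG} they ask whether the
reflectivity of the colocalizing subcategories of spectra alone implies WVP,
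or any other large cardinal principle. We show that it does not imply WVP, nor
even the existence of a strong cardinal. We do not prove a lower bound.

A related problem is the existence of \emph{cohomological localizations}, that
is, of localizations with kernel ${}^\perp E$ for one spectrum $E$. They were
constructed from a proper class of supercompact cardinals by Bagaria,
Casacuberta, Mathias and Rosick\'y \cite{BCMR}, and from a fragment of WVP in
\cite{CG}. We need only one measurable cardinal above the size of $E$
(Theorem~\ref{thm-measurable}).

The principle WVP says that the opposite of the ordered class of ordinals has
no full embedding into the category of graphs. Wilson \cite{W} proved that it
holds if and only if for every class $C$ there is a $C$-strong cardinal. All
that we use is that WVP implies the existence of a strong cardinal. This is
already true of WVP for definable classes \cite{BW}.

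\section{The axioms}\label{sec-axioms}

There are two kinds of axioms. Those labelled A concern a triangulated
category $\T$, and those labelled B concern the universe of sets.

\emph{Convention.} We work in G\"odel--Bernays set theory with global choice
(GBC). Subcategories are closed under isomorphisms, and maps are written on
the left. Axioms A1 and A2 are always assumed; B1 and B2 only where we say so.

\begin{itemize}
  \item[A1] $\T$ is a compactly generated triangulated category.
  \item[A2] The compact objects of $\T$ have a skeleton $\Gamma$ with
  countably many morphisms.
\end{itemize}

These axioms hold for the homotopy category of spectra and for the derived
category of any countable ring. By A1 the category $\T$ has products,
idempotents split in $\T$, and colocalizing subcategories are closed under
retracts \cite{N2}. We take $\Gamma\in V_{\omega+\omega}$.

A \emph{module} is an additive contravariant functor $X$ from $\Gamma$ to
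abelian groups. Its \emph{elements} are the elements of the groups $X(F)$,
$F\in\Gamma$, and its \emph{size} $|X|$ is their number plus $\aleph_0$.
Limits and colimits of modules are computed objectwise. Let $A$ be the
countable ring obtained by adjoining $1$ to $\bigoplus_{F,F'}\Gamma(F,F')$.
Then $X\mapsto\bigoplus_FX(F)$ identifies modules with a class of $A$-modules
closed under submodules and quotients. Every $Y\in\T$ gives a module
$hY=\T(-,Y)|_\Gamma$, and we put $|Y|=|hY|$. The functor $h$ is homological,
preserves products and coproducts, and reflects isomorphisms.

\begin{remark}\label{rem-facts}
We use the following known facts.
\begin{itemize}
  \item[(a)] A module is flat if and only if it takes exact triangles to exact
  sequences \cite[Lemma 2.7]{K1}. Hence unions of chains of flat modules are
  flat, and so is the quotient of a flat module by a flat submodule. Moreover
  any $\nu\ge\aleph_0$ elements of a flat module lie in a flat submodule of
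  size $\nu$.
  \item[(b)] By A2, flat modules have projective dimension at most one. Up to
  isomorphism they are exactly the modules $hY$, and $h$ is full. This is the
  Brown--Adams representability theorem in the form of Neeman \cite{N1}; see
  also \cite{CS}.
\end{itemize}
By (a) and (b), if $X'\subseteq X$ are flat and $B$ is any module, then
\begin{equation}\label{eq-onto}
  \Ext^1(X,B)\arr\Ext^1(X',B)\quad\text{is onto.}
\end{equation}
\end{remark}

\begin{definition}
For modules $X$ and $B$ we write $X\perp B$ if $\Hom(X,B)=0$ and
$\Ext^1(X,B)=0$. For a class $\B$ of modules, $\K(\B)$ is the class of flat
modules $X$ such that $X\perp B$ for all $B\in\B$.
\end{definition}

\begin{remark}\label{rem-resolution}
Let $S\in\T$. Choose a coproduct $P_0$ of at most $|S|$ compact objects and a
map $P_0\to S$ such that $hP_0\to hS$ is onto. Complete it to a triangle
\[
  P_1\arr P_0\arr S\overset{\partial}{\arr}\Sigma P_1 .
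\]
Then $0\to hP_1\to hP_0\to hS\to0$ is a projective resolution. So $P_1$ is a
retract of a coproduct of compact objects, and $\T(P,Y)\cong\Hom(hP,hY)$
whenever $P$ is a suspension of $P_0$ or $P_1$. This gives an exact sequence
\[
  0\arr\Ext^1(hS,h\Sigma^{-1}Y)\arr\T(S,Y)\arr\Hom(hS,hY)\arr0 .
\]
In particular $\T(S,Y)$ has at most $|Y|^{|S|}$ elements, and
$S\in{}^\perp Y$ if and only if $hS\perp h\Sigma^nY$ for all integers $n$.
\end{remark}

\begin{definition}\label{def-local}
Let $C$ be a class. A cardinal $\delta$ is \emph{locally $C$-strong} if there
are a transitive set $M\supseteq V_{\delta+\omega}$ and an elementary
embedding $j:V_{\delta+\omega}\to M$ with critical point $\delta$, such that
$j(\delta)>\delta+\omega$ and
\[
  j(C\cap V_\delta)\cap V_{\delta+\omega}=C\cap V_{\delta+\omega}.
\]
\end{definition}

Such a $\delta$ is measurable, and $j$ fixes $V_\delta$ pointwise. For a
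$C$-strong cardinal one asks for agreement up to every rank. Here the
agreement stops at rank $\delta+\omega$.

\begin{itemize}
  \item[B1] The class of ordinals is \emph{subtle}, in the sense of Jensen and
  Kunen: if $D$ is a closed unbounded class of ordinals and
  $a_\alpha\subseteq\alpha$ for $\alpha\in D$, then
  $a_\alpha=a_\beta\cap\alpha$ for some $\alpha<\beta$ in $D$.
  \item[B2] For every class $C$ there are arbitrarily large locally $C$-strong
  cardinals.
\end{itemize}

\section{The axiomatic proof of reflectivity}\label{sec-proof}

We first cut orthogonal modules into small pieces. Then we use B1 to replace
$\LL$ by one object $N$, and B2 to reflect onto $\coloc(N)$. The first lemma
is the basic property of the perpendicular categories of Geigle and Lenzing
\cite{GL}.

\begin{lemma}\label{lem-limits}
If $X$ is flat, then the class of modules $B$ with $X\perp B$ is closed under
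direct summands and under all limits.
\end{lemma}

\begin{proof}
Summands and products are clear, so we consider kernels. Let $f:B\to B'$ with
$X\perp B$ and $X\perp B'$, and let $B''$ be the image of $f$. Then
$\Hom(X,B'')=0$ because $B''\subseteq B'$. Also $\Ext^1(X,B'')=0$, because
$B''$ is a quotient of $B$ and $\Ext^2(X,-)=0$. The long exact sequence of
$0\to\ker f\to B\to B''\to0$ now gives $X\perp\ker f$.
\end{proof}

For a module $B$, a set $I$ and an infinite regular cardinal $\delta$, let
$B^I_{<\delta}$ be the submodule of $B^I$ formed by the elements whose support
has cardinality less than $\delta$. For $\delta=\omega$ the isomorphism below
is a variant of \cite[Lemma 3.13]{P}, which is also the lemma on limits in
\cite[Section 3]{GP}.

\begin{lemma}\label{lem-support}
The projections induce an isomorphism
\[
  B^I_{<\delta}\;\cong\;\lim_{J\subseteq I,\ |J|\le\delta}B^J_{<\delta}.
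\]
Consequently, if $X$ is flat and $X\perp B^\delta_{<\delta}$, then
$X\perp B^I_{<\delta}$ for every set $I$.
\end{lemma}

\begin{proof}
The limit consists of the elements of $B^I$ whose support meets each $J$ in
fewer than $\delta$ points. Such a support has no subset of cardinality
$\delta$, which proves the first claim. Each $B^J_{<\delta}$ is isomorphic to
a summand of $B^\delta_{<\delta}$, so the second claim follows from
Lemma~\ref{lem-limits}.
\end{proof}

\begin{lemma}\label{lem-measure}
Let $\delta>|B|$ be measurable and let $X$ be flat. Then $X\perp B$ if and
only if $X\perp B^\delta_{<\delta}$.
\end{lemma}

\begin{proof}
One implication holds because $B$ is a summand of $B^\delta_{<\delta}$. Let
$\mathcal U$ be the set of nonprincipal $\delta$-complete ultrafilters on
$\delta$. For $U\in\mathcal U$, every element of $B^\delta$ is constant on a
set in $U$. Taking these constant values defines a homomorphism
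$B^\delta\to B^{\mathcal U}$. Since $\delta$ is measurable, a subset of
$\delta$ belongs to some $U\in\mathcal U$ exactly when it has cardinality
$\delta$. So the kernel is $B^\delta_{<\delta}$, and Lemma~\ref{lem-limits}
applies.
\end{proof}

A module is \emph{filtered} by a class $\Q$ if it is the union of a continuous
well-ordered chain of submodules which starts with $0$ and whose consecutive
quotients are isomorphic to members of $\Q$. If $\Hom(-,B)$ vanishes on $\Q$,
then it vanishes on the modules filtered by $\Q$. The same holds for
$\Ext^1(-,B)$; this is Eklof's lemma \cite[Lemma 6.2]{GT}. We also need
Shelah's singular compactness theorem \cite[Theorem 7.29]{GT}, which we apply
over the ring $A$.

\begin{theorem}[Shelah]\label{thm-shelah}
Let $\lambda>\mu\ge\aleph_0$ with $\lambda$ singular. Let $\Q$ be a set of
$\le\mu$-presented modules, and let $X$ be a module whose least number of
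generators is $\lambda$. Suppose that for each regular $\nu$ with
$\mu<\nu<\lambda$ there is a set $\mathcal S_\nu$ of $<\nu$-generated
submodules of $X$, all filtered by $\Q$, such that $0\in\mathcal S_\nu$, the
set $\mathcal S_\nu$ is closed under unions of well-ordered chains of length
$<\nu$, and every subset of $X$ of cardinality $<\nu$ lies in a member of
$\mathcal S_\nu$. Then $X$ is filtered by $\Q$.
\end{theorem}

The induction in the next proof is the one introduced for Baer modules by
Eklof, Fuchs and Shelah \cite{EF,EFS}, with $B^I_{<\delta}$ in the role of a
direct sum.

\begin{proposition}\label{prop-pieces}
Let $\mu$ be an infinite cardinal and $\B$ a set of at most $\mu$ modules. For
$B\in\B$ let $\delta_B\le\mu$ be an infinite regular cardinal, and put
\[
  \K=\K\bigl(\{B^{\delta_B}_{<\delta_B}\mid B\in\B\}\bigr).
\]
Then every member of $\K$ is filtered by members of $\K$ of size at most
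$\mu$.
\end{proposition}

\begin{proof}
Let $\W$ be the class of flat modules $X$ with
$\Ext^1(X,B^I_{<\delta_B})=0$ for all $B\in\B$ and all sets $I$. By
Lemma~\ref{lem-support} we have $\K\subseteq\W$, and by (\ref{eq-onto}) the
class $\W$ is closed under flat submodules. Let $\Q$ be a set of
representatives for the members of $\W$ of size at most $\mu$. We prove by
induction on $\lambda=|X|$ that every $X\in\W$ is filtered by $\Q$. We may
assume $\lambda>\mu$.

If $\lambda$ is singular, let $\mathcal S_\nu$ be the set of all flat
submodules of $X$ of size $<\nu$. They lie in $\W$, so they are filtered by
$\Q$, and Theorem~\ref{thm-shelah} applies.

Let $\lambda$ be regular. For $B\in\B$ put $B'=B^\lambda_{<\delta_B}$. Note
that a flat module $Q$ of size $<\lambda$ lies in $\W$ as soon as
$\Ext^1(Q,B')=0$ for all $B\in\B$. Indeed, $Q$ has a syzygy of size
$<\lambda$, and a map from this syzygy to $B^I_{<\delta_B}$ lands in a summand
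$B^J_{<\delta_B}$ with $|J|\le\lambda$.

Write $X$ as the union of a continuous chain $(X_\alpha)_{\alpha<\lambda}$ of
flat submodules of size $<\lambda$, with $X_0=0$. By (\ref{eq-onto}), if
$\Ext^1(X_\beta/X_\alpha,B')\ne0$, then this stays true when $\beta$ is
increased. Since $|\B|<\lambda$, we may pass to a continuous subchain and
assume, for all $\alpha$ and $B$, that if it is true for some $\beta>\alpha$
then it is true for $\beta=\alpha+1$. Put
\[
  S_B=\{\alpha<\lambda\mid\Ext^1(X_{\alpha+1}/X_\alpha,B')\ne0\}.
\]
We claim that $S_B$ is not stationary.

Choose projective modules $F^\alpha$ of size $<\lambda$ with epimorphisms
$F^\alpha\to X_{\alpha+1}$. For $\alpha\le\lambda$ let
$F_\alpha=\bigoplus_{\gamma<\alpha}F^\gamma$, and let $R_\alpha$ be the kernel
of the epimorphism $F_\alpha\to X_\alpha$, where $X_\lambda=X$. We have exact
sequences
\[
  0\arr R_{\alpha+1}/R_\alpha\arr F_{\alpha+1}/F_\alpha\arr
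  X_{\alpha+1}/X_\alpha\arr0 .
\]
The right term is flat, so the left term is projective. Hence
$R_{\alpha+1}=R_\alpha\oplus R^\alpha$ for some $R^\alpha$, and
$R_\lambda=\bigoplus_{\alpha<\lambda}R^\alpha$. For $\alpha\in S_B$ choose a
map $\varphi_\alpha:R^\alpha\cong R_{\alpha+1}/R_\alpha\to B'$ which does not
extend to $F_{\alpha+1}/F_\alpha$, and put $\varphi_\alpha=0$ otherwise. Let
\[
  \varphi:R_\lambda\arr(B')^\lambda_{<\delta_B}
  \cong B^{\lambda\times\lambda}_{<\delta_B}
\]
send $R^\alpha$ to the $\alpha$-th copy of $B'$ by $\varphi_\alpha$. As
$X\in\W$, the map $\varphi$ extends to a map $\psi$ on $F_\lambda$. For each
$\gamma<\lambda$ the supports of the elements of $\psi(F_\gamma)$ have a
common bound below $\lambda$, because $|F_\gamma|$ and $\delta_B$ are less
than $\lambda$. So the ordinals $\alpha$ for which $\psi(F_\alpha)$ is
supported below $\alpha$ contain a closed unbounded set. For such an $\alpha$
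the $\alpha$-th coordinate of $\psi$ vanishes on $F_\alpha$, and therefore
induces an extension of $\varphi_\alpha$ to $F_{\alpha+1}/F_\alpha$. Thus
$\alpha\notin S_B$, which proves the claim.

Take a closed unbounded subset of $\lambda$ disjoint from all the $S_B$. The
corresponding subchain of $(X_\alpha)$ has its first term and all its
consecutive quotients in $\W$. These have size $<\lambda$, so $X$ is filtered
by $\Q$. The induction is complete.

Finally let $X\in\K$, and let $(X_\alpha)$ now be a filtration of $X$ by $\Q$.
Let $B''=B^{\delta_B}_{<\delta_B}$ with $B\in\B$. By Eklof's lemma
$\Ext^1(X/X_{\alpha+1},B'')=0$. So $\Hom(X_{\alpha+1},B'')$ is a quotient of
$\Hom(X,B'')=0$. Hence $\Hom(X_{\alpha+1}/X_\alpha,B'')=0$, and
$X_{\alpha+1}/X_\alpha\in\K$.
\end{proof}

Together with Lemma~\ref{lem-measure} this gives the following.

\begin{corollary}\label{cor-pieces}
Let $\mu$ be an infinite cardinal and $\B$ a set of at most $\mu$ modules.
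Suppose that for each $B\in\B$ there is a measurable cardinal $\delta$ with
$|B|<\delta\le\mu$. Then every member of $\K(\B)$ is filtered by members of
$\K(\B)$ of size at most $\mu$.
\end{corollary}

The next proposition is the step which lets us avoid WVP. It compares only
modules of size $\le\alpha$ indexed by cardinals $\alpha$, and it needs
nothing more than an inclusion between two of them.

\begin{proposition}\label{prop-chain}
Assume B1, and assume that there are arbitrarily large measurable cardinals.
Then for every class $\B$ of modules there is an ordinal $\alpha$ with
$\K(\B)=\K(\B\cap V_\alpha)$.
\end{proposition}

\begin{proof}
Put $\K_\alpha=\K(\B\cap V_\alpha)$, and suppose that this descending chain is
not eventually constant. Let $f(\alpha)$ be the least $\gamma>\alpha$ with
$\K_\gamma\ne\K_\alpha$. Let $D$ be the closed unbounded class of uncountable
cardinals $\alpha$ which are closed under $f$, are limits of measurable
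cardinals, and satisfy $|V_\alpha|=\alpha$.

Let $\alpha\in D$. Choose $B_\alpha\in\B\cap V_{f(\alpha)}$ such that
$X\perp B_\alpha$ fails for some $X\in\K_\alpha$. By
Corollary~\ref{cor-pieces} with $\mu=\alpha$, every member of $\K_\alpha$ is
filtered by members of $\K_\alpha$ of size at most $\alpha$. So we can choose
$Q_\alpha\in\K_\alpha$ with $|Q_\alpha|\le\alpha$ such that one of the
following holds:
\begin{itemize}
  \item[(i)] $\Ext^1(Q_\alpha,B_\alpha)\ne0$;
  \item[(ii)] $\Ext^1(-,B_\alpha)$ vanishes on all of $\K_\alpha$, and
  $\Hom(Q_\alpha,B_\alpha)\ne0$.
\end{itemize}
We may assume that the elements of $Q_\alpha$ are ordinals below $\alpha$. The
module structure consists of countably many finitary relations: the sets
$Q_\alpha(F)$, the graphs of their additions, and the graphs of the maps
induced by the morphisms of $\Gamma$. Using the G\"odel pairing function,
under which every infinite cardinal is closed, we code these relations by one
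set $a_\alpha\subseteq\alpha$, in the same way for all $\alpha$. By B1 there
are $\alpha<\beta$ in $D$ with $a_\alpha=a_\beta\cap\alpha$. Then $Q_\alpha$
is a submodule of $Q_\beta$. Since $f(\alpha)<\beta$, we have
$Q_\beta\perp B_\alpha$.

By (\ref{eq-onto}) we get $\Ext^1(Q_\alpha,B_\alpha)=0$, so (ii) holds for
$\alpha$. Both $Q_\alpha$ and $Q_\beta$ lie in $\K_\alpha$. The long exact
sequence shows that the flat module $Q_\beta/Q_\alpha$ lies in $\K_\alpha$
too. Therefore both ends of the exact sequence
\[
  \Hom(Q_\beta,B_\alpha)\arr\Hom(Q_\alpha,B_\alpha)\arr
  \Ext^1(Q_\beta/Q_\alpha,B_\alpha)
\]
vanish. This contradicts (ii).
\end{proof}

We turn to Axiom B2. Given $\delta$, call a module or an object of $\T$
\emph{moderate} if its size is at most $\beth_n(\delta)$ for some $n<\omega$.
A moderate module has an isomorphic copy in $V_{\delta+\omega}$. The next
lemma is a bounded form of the argument by which strong embeddings give
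homomorphisms out of products, see \cite{W,BW}.

\begin{lemma}\label{lem-product}
Let $\B$ be a class of modules closed under isomorphisms and products, let
$\delta$ be locally $\B$-strong, and let $X$ be a module with $|X|<\delta$.
Then there is a map $r:X\to\Pi$, with $\Pi\in\B$ moderate, through which every
map from $X$ to a moderate member of $\B$ factors.
\end{lemma}

\begin{proof}
We may assume $X\in V_\delta$. Let $I\subseteq V_\delta$ be the set of all
pairs $(B,g)$ with $B\in\B\cap V_\delta$ and $g\in\Hom(X,B)$. Put
$\Pi=\prod_{(B,g)\in I}B$, and let $r$ have the components $g$. Then
$|\Pi|\le2^\delta$, and $I$, $\Pi$ and $r$ belong to $V_{\delta+\omega}$.

Let $j$ be as in Definition~\ref{def-local}. It fixes $\Gamma$ and $X$, and
all their elements. Consider $g':X\to B'$ with $B'\in\B$ moderate; we may
assume $B'\in V_{\delta+\omega}$. Then $B'\in j(\B\cap V_\delta)$ and
$g'\in M$, so $(B',g')\in j(I)$. For an element $y$ of $\Pi$ let $t(y)$ be the
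coordinate of $j(y)$ at $(B',g')$. By elementarity $t:\Pi\to B'$ is a
homomorphism. For an element $x$ of $X$ we have $j(r(x))=j(r)(x)$, whose
coordinate at $(B',g')$ is $g'(x)$. Thus $tr=g'$.
\end{proof}

\begin{lemma}\label{lem-partial}
Assume B2. Let $\LL$ be a colocalizing subcategory of $\T$, let $N\in\LL$ and
let $S\in\T$. Then there is an exact triangle $K\to S\to Y\to\Sigma K$ with
$Y\in\LL$ and $K\in{}^\perp N$.
\end{lemma}

\begin{proof}
Let $\B$ be the class of modules isomorphic to $hW$ for some $W\in\LL$. Choose
a locally $\B$-strong cardinal $\delta>|S|+|N|$. Call a map from $S$ to a
moderate object of $\LL$ \emph{versal} if every map from $S$ to a moderate
object of $\LL$ factors through it.

We first construct a versal map. Take $\partial:S\to\Sigma P_1$ as in
Remark~\ref{rem-resolution}. Apply Lemma~\ref{lem-product} to $hS$ and to
$h\Sigma P_1$, and lift the resulting homomorphisms to $r_0:S\to Z_0$ and
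$r_1:\Sigma P_1\to Z_1$ with $Z_0,Z_1\in\LL$ moderate. Let $g:S\to W$ with
$W\in\LL$ moderate. Since $h$ is full, there is $t_0:Z_0\to W$ with
$h(g-t_0r_0)=0$. Then $g-t_0r_0$ vanishes on $P_0$, so it equals $v\partial$
for some $v:\Sigma P_1\to W$. There is $t_1:Z_1\to W$ with $h(v-t_1r_1)=0$,
and for maps out of $\Sigma P_1$ this means $v=t_1r_1$. Hence
\[
  r=(r_0,r_1\partial):S\arr Z=Z_0\times Z_1
\]
is versal.

Next we remove the superfluous part of $Z$, as in \cite[Theorem 2.2]{CGR}. Let
$H=\{d\in\T(Z,Z)\mid dr=0\}$, and let $e:Z'\to Z$ be the fibre of the map
$Z\to Z^H$ with components $d$. By Remark~\ref{rem-resolution} we have
$|H|\le2^{|Z|}$, so $Z'$ is a moderate object of $\LL$. Write $r=er'$, choose
$t:Z\to Z'$ with $tr=r'$, and put $\varepsilon=et$. Then $\varepsilon r=r$,
and $d\varepsilon=0$ for all $d\in H$. Taking $d=1-\varepsilon$ shows that
$\varepsilon$ is idempotent. Split it as $\varepsilon=ip$, with $p:Z\to Y$ and
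$pi=1_Y$. The object $Y\in\LL$ is moderate, and $\rho=pr$ is versal because
$i\rho=r$. Moreover
\begin{equation}\label{eq-rigid}
  \text{if $u\in\T(Y,Y)$ and $u\rho=\rho$, then $u=1$.}
\end{equation}
Indeed, $d=i(1-u)p$ lies in $H$, and so $d=d\varepsilon=0$.

For $n\in\mathbb Z$ the map $\rho^*:\T(Y,\Sigma^nN)\to\T(S,\Sigma^nN)$ is onto,
since $\rho$ is versal. Suppose $g\rho=0$ for some $g:Y\to\Sigma^nN$, and let
$w:W\to Y$ be the fibre of $g$. Then $W$ is a moderate object of $\LL$, and
$\rho$ factors through $w$. By versality there is $s:Y\to W$ with
$ws\rho=\rho$. By (\ref{eq-rigid}) we have $ws=1$, so $g=gws=0$. Thus $\rho^*$
is bijective for all $n$, and the fibre $K$ of $\rho$ lies in ${}^\perp N$.
\end{proof}

\begin{mtheorem}\label{main}
Let $\T$ satisfy A1 and A2, and assume B1 and B2. Then every colocalizing
subcategory $\LL$ of $\T$ is reflective, and there is an object $N$ with
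\[
  \LL=\coloc(N)=({}^\perp N)^\perp .
\]
\end{mtheorem}

\begin{proof}
Let $\B$ be the class of modules isomorphic to $hW$ for some $W\in\LL$. By B2
there are arbitrarily large measurable cardinals, so
Proposition~\ref{prop-chain} gives $\alpha$ with
$\K(\B)=\K(\B\cap V_\alpha)$. Choose $N\in\LL$ such that $hN$ is the product
of the modules in $\B\cap V_\alpha$. If $K\in{}^\perp N$, then $hK\perp hN$,
and hence $hK\in\K(\B)$. By Remark~\ref{rem-resolution} this shows that
\[
  {}^\perp N={}^\perp\LL .
\]
In particular $\coloc(N)\subseteq\LL\subseteq({}^\perp N)^\perp$.

Let $S\in\T$. Lemma~\ref{lem-partial}, applied to $\coloc(N)$, gives a
triangle $K\to S\to Y\to\Sigma K$ with $Y\in\coloc(N)$ and
$K\in{}^\perp N={}^\perp\LL$. So $S\to Y$ is a reflection onto $\LL$. If
$S\in({}^\perp N)^\perp$, then $K\to S$ is zero. Then $S$ is a retract of $Y$,
and $S\in\coloc(N)$.
\end{proof}

\section{Applications to particular universes of sets}\label{sec-appl}

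\subsection{Application of a $(\theta+\omega+1)$-strong cardinal}

We call a cardinal $\theta$ \emph{$\lambda$-strong} if there is an elementary
embedding $J$ of $V$ into a transitive class $M^*\supseteq V_\lambda$, with
critical point $\theta$ and $J(\theta)>\lambda$. It is \emph{strong} if this
holds for all $\lambda$. Such embeddings are witnessed by extenders, see
\cite[Section 26]{Ka}. If $\theta$ is inaccessible, then $V_\theta$, with all
its subsets as classes, is a model of GBC.

\begin{proposition}\label{prop-model}
If $\theta$ is $(\theta+\omega+1)$-strong, then this model satisfies B1 and
B2.
\end{proposition}

\begin{proof}
Let $J:V\to M^*$ witness the assumption. For B1, let $D\subseteq\theta$ be
closed and unbounded, and let $a=(a_\alpha)_{\alpha\in D}$ with
$a_\alpha\subseteq\alpha$. Then $\theta\in J(D)$; put $b=J(a)_\theta$. Since
$J(b)\cap\theta=b$, the image under $J$ of the set
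$\{\alpha\in D\mid a_\alpha=b\cap\alpha\}$ contains $\theta$. So this set is
unbounded in $\theta$, and any two of its members are as required.

For B2, let $C\subseteq V_\theta$ and $\gamma<\theta$. Take an elementary
substructure of $J(V_{\theta+\omega})$, of cardinality $|V_{\theta+\omega}|$,
which contains the ordinal $\theta+\omega$, all elements of
$V_{\theta+\omega}$, and their images under $J$. Let $\pi$ be its collapse
onto a transitive set $M$, and put $j=\pi\circ J|_{V_{\theta+\omega}}$. The
map $\pi$ fixes $\theta+\omega$ and the elements of $V_{\theta+\omega}$. Hence
$j:V_{\theta+\omega}\to M$ is elementary with critical point $\theta$, we have
$V_{\theta+\omega}\subseteq M$ and $j(\theta)>\theta+\omega$, and
\[
  j(J(C)\cap V_\theta)\cap V_{\theta+\omega}
  =j(C)\cap V_{\theta+\omega}=J(C)\cap V_{\theta+\omega}.
\]
The pair $(M,j)$ is coded by a subset of $V_{\theta+\omega}$. So it belongs to
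$M^*$, and its rank is below $J(\theta)$. Thus $M^*$ sees a locally
$J(C)$-strong cardinal between $\gamma$ and $J(\theta)$, with a witness of
rank below $J(\theta)$. By elementarity there is a locally $C$-strong cardinal
between $\gamma$ and $\theta$, with a witness in $V_\theta$.
\end{proof}

We can now answer the question of Casacuberta and Guti\'errez.

\begin{corollary}\label{cor-answer}
Suppose that some cardinal $\theta$ is $(\theta+\omega+1)$-strong. Then there
is a transitive set model of GBC in which:
\begin{itemize}
  \item[(i)] every colocalizing subcategory of the homotopy category of
  spectra, or of the derived category of a countable ring, is reflective and
  is generated by one object;
  \item[(ii)] there is no strong cardinal, and so the weak Vop\v{e}nka
  principle fails.
\end{itemize}
\end{corollary}

\begin{proof}
Take $V_\theta$ for the least such $\theta$. Part (i) follows from
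Proposition~\ref{prop-model} and Main Theorem~\ref{main}. If $\delta$ were
strong in $V_\theta$, then an extender in $V_\theta$ would show that $\delta$
is $(\delta+\omega+1)$-strong in $V$. This contradicts the choice of $\theta$.
\end{proof}

If classes are understood as definable classes in ZFC, the same $V_\theta$
serves: (i) holds for all classes, and WVP fails already for a definable one
\cite{BW}. Since WVP implies the hypothesis of Corollary~\ref{cor-answer}, it
proves the consistency of (i). So (i) is also strictly weaker than WVP in
consistency strength.

\subsection{Application of one measurable cardinal}

Recall that if $\mathcal C$ is the localizing subcategory of $\T$ generated by
a set of objects, then every $S\in\T$ lies in a triangle
$S'\to S\to S''\to\Sigma S'$ with $S'\in\mathcal C$ and
$S''\in\mathcal C^\perp$ \cite[Proposition 4.9.1 and Theorem 7.2.1]{K2}. In
other words, $\mathcal C$ is the kernel of an exact localization, and
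$\mathcal C={}^\perp(\mathcal C^\perp)$.

\begin{lemma}\label{lem-generate}
Let $E\in\T$ and $\K=\K(\{h\Sigma^nE\mid n\in\mathbb Z\})$. If every member of
$\K$ is filtered by members of $\K$ of size at most $\mu$, then ${}^\perp E$
is generated, as a localizing subcategory, by its objects of size at most
$\mu$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem-facts} these objects form a set up to isomorphism. Let
$\mathcal C\subseteq{}^\perp E$ be the localizing subcategory they generate.
For $S\in{}^\perp E$ take the triangle above. Then $S''\in{}^\perp E$, so
$hS''\in\K$. If $hS''\ne0$, then it has a nonzero submodule in $\K$ of size at
most $\mu$. By Remarks \ref{rem-facts} and \ref{rem-resolution} the inclusion
is induced by a nonzero map from an object of $\mathcal C$ to $S''$, which is
impossible. So $S''=0$ and $S\in\mathcal C$.
\end{proof}

\begin{theorem}\label{thm-measurable}
Let $E\in\T$ and let $\delta>|E|$ be measurable. Then ${}^\perp E$ is
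generated by its objects of size at most $\delta$. In particular the
cohomological localization with kernel ${}^\perp E$ exists on all of $\T$.
\end{theorem}

\begin{proof}
Combine Corollary~\ref{cor-pieces}, for $\mu=\delta$, with
Lemma~\ref{lem-generate}.
\end{proof}

\begin{corollary}
Assume B1 and B2. Then $\LL\mapsto{}^\perp\LL$ is a bijection from the
colocalizing subcategories of $\T$ to the localizing subcategories generated
by a set. The latter are exactly the classes ${}^\perp E$ with $E\in\T$.
\end{corollary}

\begin{proof}
By Main Theorem~\ref{main} we have ${}^\perp\LL={}^\perp N$ and
$\LL=({}^\perp\LL)^\perp$. By Theorem~\ref{thm-measurable} every class
${}^\perp E$ is generated by a set. Conversely, if $\mathcal C$ is generated
by a set, then $\mathcal C={}^\perp\LL$ for $\LL=\mathcal C^\perp$.
\end{proof}

We do not know whether B2 can be replaced, in Main Theorem~\ref{main}, by the
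existence of arbitrarily large measurable cardinals. Only
Lemma~\ref{lem-partial} would need a new proof.

\subsection{An appendix without large cardinals}

The measurable cardinal served only to pass from $B$ to $B^\delta_{<\delta}$.
If we start from a countable coproduct, then the finite supports of
\cite{P,GP} are enough. The result is a cohomological analogue of Ohkawa's
theorem \cite{O}. Compare the theorem of \v{S}aroch and
\v{S}\v{t}ov\'{\i}\v{c}ek on $\Sigma$-cotorsion modules \cite{SS}, which
concerns the vanishing of $\Ext^1$ alone.

\begin{corollary}
Let $E\in\T$ be a coproduct of $\aleph_0$ copies of one object $E'$. Then
${}^\perp E$ is generated by its objects of countable size, and the
localization with kernel ${}^\perp E$ exists. There are at most
$2^{2^{\aleph_0}}$ classes ${}^\perp E$ of this form.
\end{corollary}

\begin{proof}
We have $h\Sigma^nE=(h\Sigma^nE')^\omega_{<\omega}$. Apply
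Proposition~\ref{prop-pieces} with $\mu=\delta_B=\omega$, and then
Lemma~\ref{lem-generate}. For the last claim, note that there are at most
$2^{\aleph_0}$ countable modules up to isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCMR} J. Bagaria, C. Casacuberta, A. R. D. Mathias, J. Rosick\'y,
Definable orthogonality classes in accessible categories are small,
\emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem{BW} J. Bagaria, T. M. Wilson, The weak Vop\v{e}nka principle for
definable classes of structures, \emph{J. Symb. Log.} 88 (2023).

\bibitem{CG} C. Casacuberta, J. J. Guti\'errez, Homotopy reflectivity is
equivalent to the weak Vop\v{e}nka principle, arXiv:2410.21244.

\bibitem{CGR} C. Casacuberta, J. J. Guti\'errez, J. Rosick\'y, Are all
localizing subcategories of stable homotopy categories coreflective?,
\emph{Adv. Math.} 252 (2014).

\bibitem{CS} J. D. Christensen, N. P. Strickland, Phantom maps and homology
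theories, \emph{Topology} 37 (1998).

\bibitem{EF} P. C. Eklof, L. Fuchs, Baer modules over valuation domains,
\emph{Ann. Mat. Pura Appl.} 150 (1988).

\bibitem{EFS} P. C. Eklof, L. Fuchs, S. Shelah, Baer modules over domains,
\emph{Trans. Amer. Math. Soc.} 322 (1990).

\bibitem{GL} W. Geigle, H. Lenzing, Perpendicular categories with applications
to representations and sheaves, \emph{J. Algebra} 144 (1991).

\bibitem{GP} R. G\"obel, A. J. Prze\'zdziecki, An axiomatic construction of an
almost full embedding of the category of graphs into the category of
$R$-objects, \emph{J. Pure Appl. Algebra} 218 (2014).

\bibitem{GT} R. G\"obel, J. Trlifaj, \emph{Approximations and Endomorphism
Algebras of Modules}, 2nd ed., de Gruyter, 2012.

\bibitem{HPS} M. Hovey, J. H. Palmieri, N. P. Strickland, Axiomatic stable
homotopy theory, \emph{Mem. Amer. Math. Soc.} 128 (1997), no. 610.

\bibitem{Ka} A. Kanamori, \emph{The Higher Infinite}, 2nd ed., Springer, 2003.

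\bibitem{K1} H. Krause, Smashing subcategories and the telescope conjecture --
an algebraic approach, \emph{Invent. Math.} 139 (2000).

\bibitem{K2} H. Krause, Localization theory for triangulated categories, in:
\emph{Triangulated Categories}, London Math. Soc. Lecture Note Ser. 375, 2010.

\bibitem{N1} A. Neeman, On a theorem of Brown and Adams, \emph{Topology} 36
(1997).

\bibitem{N2} A. Neeman, \emph{Triangulated Categories}, Ann. of Math. Stud.
148, Princeton University Press, 2001.

\bibitem{N3} A. Neeman, Colocalizing subcategories of $\mathbf D(R)$,
\emph{J. Reine Angew. Math.} 653 (2011).

\bibitem{O} T. Ohkawa, The injective hull of homotopy types with respect to
generalized homology functors, \emph{Hiroshima Math. J.} 19 (1989).

\bibitem{P} A. J. Prze\'zdziecki, An almost full embedding of the category of
graphs into the category of abelian groups, \emph{Adv. Math.} 257 (2014).

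\bibitem{SS} J. \v{S}aroch, J. \v{S}\v{t}ov\'{\i}\v{c}ek, Singular compactness
and definability for $\Sigma$-cotorsion and Gorenstein modules,
\emph{Selecta Math.} 26 (2020).

\bibitem{W} T. M. Wilson, The large cardinal strength of weak Vop\v{e}nka's
principle, \emph{J. Math. Log.} 22 (2022).

\end{thebibliography}

\end{document}
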